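\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}{LEMMA}[section]
\newtheorem{cor}{COROLLARY}[section]

\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\eps{\varepsilon}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{Entropic Chaoticity for a Current Carrying System at Nonzero Field.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ particles driven by an electric field, kept at constant energy by a Gaussian thermostat and scattered at random with rate $|v|^\alpha$. Bonetto and Loss proved entropic chaoticity for the explicit distribution that is expected to describe the steady state as the field vanishes. We prove it for the steady state itself, at every sufficiently small nonzero field, for all $\alpha\ge0$ and all dimensions $d\ge2$. In fact, the total relative entropy of the steady state with respect to a rescaled product measure stays bounded as $N\to\infty$. We also show that, for large $\alpha$, the Boltzmann equation has several steady states at intermediate fields, and chaoticity fails along a bounded sequence of fields.
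\end{abstract}

\section{Introduction}

Kac's notion of a chaotic sequence \cite{Kac} expresses the idea that a few particles taken from a large system are nearly independent. In equilibrium this can be checked on an explicit formula. For a steady state that carries a current there is usually no formula, and propagation of chaos over finite times gives no information. In this article we prove chaoticity, in a strong entropic form, for such a steady state.

The model goes back to \cite{BDLR}. The positions of the particles play no role and we omit them. The velocities $V=(v_1,\dots,v_N)$, $v_i\in\R^d$, lie on the sphere $\cS_N=\{\sum_i|v_i|^2=N\}$, and between collisions they obey
\begin{equation}\label{motion}
\dot v_i=E-(E\cdot\bar v)\,v_i\ ,\qquad \bar v=\frac1N\sum_{i=1}^Nv_i\ .
\end{equation}
Particle $i$ collides with rate $|v_i|^\alpha$. A collision preserves the speed and replaces the direction $\omega$ by a direction with probability density $K(\omega\cdot\omega')$. The generator of the collisions is thus
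\[
\cC\phi=|v|^\alpha(\cK\phi-\phi)\ ,\qquad
\cK\phi(|v|\omega)=\int K(\omega\cdot\omega')\,\phi(|v|\omega')\,d\omega'\ .
\]
We assume that $d\ge2$, that $\alpha\ge0$, and that $K$ is bounded below by a positive constant on some interval. Maxwellian collisions ($\alpha=0$), hard disks and hard spheres ($\alpha=1$) are included. We write $p=2+\alpha$.

By a {\bf steady state} $F_{N,E}$ we mean any symmetric invariant probability measure of this process. One exists because $\cS_N$ is compact. A sequence of symmetric measures is {\bf chaotic with marginal $f$} if, for every $k$, its $k$ particle marginals converge weakly to $f^{\otimes k}$. The natural candidates for $f$ are the steady states of the Boltzmann equation
\begin{equation}\label{BE}
\partial_tf+\nabla_v\cdot\bigl[(E-(E\cdot\hat\jmath)v)f\bigr]=\cC f\ ,\qquad
\hat\jmath=\int vf\,dv\ ,\qquad\int|v|^2f\,dv=1\ .
\end{equation}

In \cite{BCKL} the limit of $F_{N,E}$ as $E\to0$ was computed, assuming that it exists. It has the density
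\begin{equation}\label{FN}
F_N(V)\propto\Bigl(\sum_{i=1}^N|v_i|^p\Bigr)^{-(dN-1)/p}\ .
\end{equation}
Bonetto and Loss \cite{BLoss} proved that $F_N$ is chaotic with marginal
\begin{equation}\label{f}
f(v)\propto e^{-(\sqrt\mu|v|)^p}\ ,\qquad \mu=\frac{\Gamma((d+2)/p)}{\Gamma(d/p)}\ .
\end{equation}
They also proved that it is entropically chaotic in the sense of \cite{CCLRV}, that is, its entropy per particle converges to $\int f\log f$. Their proof writes $F_N$ as the radial projection of a weighted product measure. Cortez and Tossounian \cite{CT} later studied such projections in general. Following them, we denote by $\hat f^N$ the image of $f^{\otimes N}$ under $Y\mapsto\sqrt NY/|Y|$.

Less is known at nonzero field. For $\alpha=0$, propagation of chaos over finite times was proved in \cite{BCELM}. The van Hove limit $E\to0$ at fixed $N$ was established in \cite{BCKL2}, for $\alpha=0$ and constant $K$. For $d=1$ the steady state of \eqref{BE} is computed in \cite{BL}. None of these results gives the large $N$ behavior of $F_{N,E}$. For other mean field systems, relative entropy bounds are known for Gibbs measures \cite{BZ}, for diffusions that satisfy a logarithmic Sobolev inequality \cite{LL}, and for the time evolution of processes with bounded jump rates \cite{LZ}. Here the steady state is not explicit and the noise acts only on the directions. Moreover the thermostat changes the deterministic flow, so that the dynamics is singular with respect to that of independent particles.

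We show that the picture of \cite{BLoss} nevertheless survives at nonzero field: up to a bounded relative entropy $H(\,\cdot\,|\,\cdot\,)$, the steady state is still a projected product measure. In Section 3 we deduce entropic chaoticity and recover \eqref{f} as $E\to0$. We also prove there that, for large $\alpha$, chaoticity cannot hold uniformly over intermediate fields.

\begin{thm}\label{main}
There is $E_0>0$, depending only on $d$, $\alpha$ and $K$, with the following property. For $0<|E|\le E_0$ there are a steady state $f_E$ of \eqref{BE} and constants $C_E$, $N_E$ such that, for $N\ge N_E$, every steady state $F_{N,E}$ satisfies
\begin{equation}\label{bound}
H\bigl(F_{N,E}\,\big|\,\hat f_E^N\bigr)\le C_E\ .
\end{equation}
Moreover, for $1\le k\le N$ and every bounded Lipschitz function $\varphi$ on $\R^{dk}$,
\begin{equation}\label{rate}
\left|\int\varphi(v_1,\dots,v_k)\,dF_{N,E}-\int\varphi\,f_E^{\otimes k}\right|
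\le C_E\bigl(\|\varphi\|_\infty+{\rm Lip}\,\varphi\bigr)\sqrt{\frac kN}\ .
\end{equation}
In particular $F_{N,E}$ is absolutely continuous and forms a chaotic sequence with marginal $f_E$.
\end{thm}

\section{Proof of Theorem \ref{main}.}

We first trade the thermostat for a constant friction, at the price of a collision rate that depends on the total energy. We then study one particle with a prescribed collision rate, and deduce that the energy per particle fluctuates by $O(N^{-1/2})$. Finally we turn this into a bound on the entropy.

Write $E=\eps e$ with $|e|=1$. For $y\in\R^d$ set
\[
r=|y|\ ,\qquad x=e\cdot y\ ,\qquad s=r^p\ ,\qquad\partial_e=e\cdot\nabla\ .
\]
We write $(g,\phi)=\int\phi\,dg$ and, for $Y=(y_1,\dots,y_N)$, $\av\phi=N^{-1}\sum_i\phi(y_i)$. The operator $\cC$ is symmetric and commutes with multiplication by functions of $r$. On spherical harmonics of degree $j\ge1$, $1-\cK$ is multiplication by a number $\kappa_j\in(0,2]$. In particular
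\[
\cC x=-\kappa_1r^\alpha x\ ,\qquad\cC(x^2-r^2/d)=-\kappa_2r^\alpha(x^2-r^2/d)\ .
\]
Up to and including Lemma \ref{response}, the constants $c$ and $C$ depend neither on $N$ nor on $\eps$. Throughout, $N$ is larger than a threshold that may depend on $\eps$.

For $\beta>0$ consider the one particle generator
\[
L_\beta=(\eps^{-1}e-y)\cdot\nabla+\eps^{-2}\beta\,\cC\ ,
\]
which leaves the ball $B=\{r\le1/\eps\}$ invariant. On $B^N\setminus\{0\}$ let
\[
\rho=\av{r^2}^{1/2}\ ,\qquad\beta(Y)=\rho^{1-p}\ ,\qquad\cL=\sum_{i=1}^NL_{\beta(Y),i}\ .
\]
We shall see that the thermostatted dynamics is a projection of the process generated by $\cL$. To use this, we need to keep $\rho$ away from zero.

\begin{lem}\label{lyap}
Let $\lambda=N^{1/4}$. There is a constant $\Lambda$ and, for small $\eps$, a function $U\ge1$ such that
\begin{equation}\label{drift}
\cL U\le-N^{-p}U+\Lambda^\lambda\ ,\qquad\rho+\rho^{-1}\le\Lambda\,U^{\Lambda/\lambda}\ .
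\end{equation}
\end{lem}

\begin{proof}
Let $M_q=\av{r^q}$ and, for $q=p$ and $q=2p$,
\[
\Psi_q=M_q+\frac{\eps q}{\kappa_1}\rho^{p-1}\av{xr^{q-p}}\ .
\]
By H\"older's inequality $\Psi_q=M_q(1+O(\eps))$. In $\cL\Psi_q$ the terms of order $\eps^{-1}$ cancel, leaving
\[
\cL\Psi_q=-q\Psi_q+\frac q{\kappa_1}\rho^{p-1}\Bigl[\av{\partial_e(xr^{q-p})}+(p-1)\rho^{-2}\av x\av{xr^{q-p}}\Bigr]\ .
\]
For $q=p$ the bracket lies between $1$ and $p$. For $q=2p$ it is at most $CM_{2p}^{1/2}$, by the Schwarz inequality. Put $\Psi=\Psi_p$, $Q=\Psi_{2p}/\Psi^2$ and $w=\rho^{p-1}/M_p$. Then
\[
cw-p\le\frac{\cL\Psi}\Psi\le Cw-p\ ,\qquad\frac{\cL\Psi_{2p}}{\Psi_{2p}}\le CwQ^{-1/2}-2p\ .
\]

A collision of particle $i$ changes $\Psi_q$ by a relative amount at most
\[
\delta_i=C\eps\rho^{p-1}\frac{|y_i|^{q-p+1}}{NM_q}\le CN^{-1/4}\ .
\]
The sum of the $\delta_i^2$, weighted by the collision rates, is $C\rho^{p-1}M_{2q-p}/(NM_q^2)\le CN^{-1/2}w$. For $q=2p$ we used $M_{3p}\le N^{1/2}M_{2p}^{3/2}$. By Taylor's formula, the chain rule therefore applies to products of powers of $\Psi_p$ and $\Psi_{2p}$ with exponents $O(\lambda)$, up to a relative error $C\lambda^2N^{-1/2}w=Cw$. With $n=1+\alpha(p-1)/2$ we get, for large $N$,
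\begin{gather*}
\cL Q^{n\lambda}\le n\lambda w\,(CQ^{-1/2}-c)\,Q^{n\lambda}\ ,\\
\cL\Psi^{-\lambda}\le\lambda(p-cw)\Psi^{-\lambda}\ ,\qquad
\cL\Psi^\lambda\le\lambda(Cw-p)\Psi^\lambda\ .
\end{gather*}
The ratio $m=M_p/\rho^p$ satisfies $1\le m\le N^{\alpha/2}$ and, by H\"older's inequality, $m\le CQ^{\alpha/2}$. Since $w=1/(\rho m)$, it follows that
\[
\eps N^{-\alpha/2}\le w\le C\Psi^{-1/p}\ ,\qquad\Psi^{-1}\le Cw^pQ^{n-1}\ .
\]
In each of the three inequalities we distinguish whether or not the negative term is twice as large as the positive one. This gives
\begin{gather*}
\cL Q^{n\lambda}\le-wQ^{n\lambda}+wC^\lambda\ ,\\
\cL\Psi^{-\lambda}\le-w\Psi^{-\lambda}+C^\lambda Q^{(n-1)\lambda}\ ,\qquad
\cL\Psi^\lambda\le-\Psi^\lambda+C^\lambda\ .
\end{gather*}
For a larger constant $C'$ we have $wC^\lambda\le\frac12w\Psi^{-\lambda}+C'^\lambda$, because $w\le C\Psi^{-1/p}$. We also have $C^\lambda Q^{(n-1)\lambda}\le\frac12wQ^{n\lambda}+C'^\lambda$, because $w\ge2^{-\lambda}$. Hence $U=Q^{n\lambda}+\Psi^{-\lambda}+\Psi^\lambda$ satisfies the first inequality in \eqref{drift}. The second follows from $\rho^p=M_p/m$.
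\end{proof}

The next lemma takes the place of the integral representation of $F_N$ in \cite[Lemma 2.1]{BLoss}. The same weight $1/\rho$ appears in both.

\begin{lem}\label{lift}
For small $\eps$ and every steady state $F_{N,E}$, the process generated by $\cL$ has a symmetric invariant probability measure $\Pi$ such that $F_{N,E}$ is the image under $Y\mapsto Y/\rho$ of
\[
\widehat\Pi=\frac{\rho^{-1}\Pi}{\int\rho^{-1}d\Pi}\ .
\]
Moreover $\int U\,d\Pi\le(2\Lambda)^\lambda$.
\end{lem}

\begin{proof}
Let $V$ be the original process, with initial law $F_{N,E}$. Define $\rho$ by the linear equation
\[
(1/\rho)^{\textstyle\cdot}=\eps^2-(E\cdot\bar v)/\rho\ ,\qquad\rho(0)=1/(\eps\sqrt N)\ ,
\]
and put $Y=\rho V$. By \eqref{motion}, $\dot y_i=\eps^2\rho\,(\eps^{-1}e-y_i)$. The collision rate is $|v_i|^\alpha=\rho\,\beta(Y)|y_i|^\alpha$. Thus $Y$ is a Feller process on $B^N\setminus\{0\}$ with generator $\eps^2\rho\,\cL$.

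By \eqref{drift}, the upper limit of the time averages of $\EE[\rho(N^{-p}U-\Lambda^\lambda)]$ is at most $0$. Since $\rho U\to\infty$ as $Y\to0$, the time averages of the law of $Y$ are tight. Any limit point $\widehat\Pi$ is invariant, projects to $F_{N,E}$ and satisfies $\int\rho U\,d\widehat\Pi\le N^p\Lambda^\lambda\int\rho\,d\widehat\Pi$. Dividing the generator by $\eps^2\rho$ is a time change, under which $\rho\widehat\Pi$ becomes invariant. Its normalization is $\Pi$.
\end{proof}

Let $G=\{U\le(4\Lambda)^\lambda\}$. By \eqref{drift} there are constants $0<\beta_-<\beta_+$, independent of $\eps$ and $N$, such that $\beta(Y)\in[\beta_-,\beta_+]$ whenever $U\le(8\Lambda)^\lambda$. Markov's inequality and the supermartingale $U(Y(t))-t\Lambda^\lambda$ give
\begin{equation}\label{good}
\Pi(G^c)\le2^{-\lambda}\ ,\qquad
\sup_{Y\in G}\PP_Y\bigl(\beta\hbox{ leaves }[\beta_-,\beta_+]\hbox{ before time }T\bigr)\le(1+T)2^{-\lambda}\ .
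\end{equation}
By Jensen's inequality, each moment of $\beta$ under $\Pi$ stays bounded as $N\to\infty$. We enlarge $[\beta_-,\beta_+]$ so that its interior contains $1$ and the number
\[
b_0=\rho_0^{1-p}\ ,\qquad\rho_0=\frac{p\,\mu^{p/2}}{d\kappa_1}\ .
\]

\medskip
We now turn to a single particle on $\R^d$, with a deterministic coefficient $\beta(t)$. Its transition kernel $P^\beta_{t',t}$ acts on functions to the right and on measures to the left. A Lipschitz function $\beta:\R\to[\beta_-,\beta_+]$ is called {\bf admissible} if $\eps|\dot\beta|\le\eps^{1/(2p)}$. The symbol $o(1)$ refers to $\eps\to0$, uniformly over admissible $\beta$.

We use the perturbed test function method \cite{PSV}. For $\phi=\phi(t,s)$, with primes denoting $\partial_s$, set
\[
\tilde\phi=\phi+\eps\phi_1+\eps^2\phi_2\ ,\qquad
\phi_1=\frac{p\,x\,\phi'}{\beta\kappa_1}\ ,\qquad
\phi_2=\frac{p^2(x^2-r^2/d)\,\phi''}{\beta^2\kappa_1\kappa_2}\ .
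\]
Using $\partial_es=pr^\alpha x$ one finds
\begin{equation}\label{ptf}
(\partial_t+L_\beta)\tilde\phi=(\partial_t+A_\beta)\phi+\eps\bigl[(\partial_t-y\cdot\nabla)(\phi_1+\eps\phi_2)+\partial_e\phi_2\bigr]\ ,
\end{equation}
where
\[
A_\beta\phi=\frac p{\beta\kappa_1}\Bigl(\phi'+\frac pd\,s\phi''\Bigr)-ps\phi'\ .
\]
Suppose that $|\partial_s^j\phi|+|\partial_t\partial_s^j\phi|\le D(1+s)^{n-j}$ for $j=1,2,3$. Then $\tilde\phi-\phi$ and the last term of \eqref{ptf} are both bounded by $o(1)D(1+s)^n$.

The collisions do not change the speed, but together with the field they smooth it. The following lemma quantifies this.

\begin{lem}\label{local}
There is $\eta>0$ such that the following holds whenever $0<l\le\eta r_0$. Let a velocity $z$ obey $dz/d\sigma=e$ for $0\le\sigma\le l$. Let it collide with kernel $K$, at a rate that lies between $c_1/l$ and $c_2/l$ as long as $r_0/2\le|z|\le2r_0$. Then there are $c=c(c_1,c_2)>0$ and a probability measure $\nu$, depending only on $r_0$ and $l$, such that the law of $z(l)$ dominates $c\nu$ for every $z(0)$ with $\bigl||z(0)|-r_0\bigr|\le\eta l$.
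\end{lem}

\begin{proof}
Let $K\ge k_0>0$ on $[t_0-10\delta,t_0+10\delta]\subset(-1,1)$. Choose unit vectors $\omega^a\perp e$ and $\omega^b$ with $\omega^a\cdot\omega^b=t_0$, and take $\eta$ much smaller than $\delta$. The speed changes at most at unit rate, and the free flights turn the direction by $O(\eta)$ in total. The joint density of $n$ collision times and outgoing directions, with no further collision, is at least $c(n)l^{-n}$ times the product of the corresponding values of $K$.

With probability bounded below, two successive collisions move the direction to within $\delta/2$ of any given point at distance at most $\delta$. Hence a bounded number of collisions in $[0,\eta l]$ brings it within $\delta$ of $\omega^b$.

Let the next collision occur at $\sigma_1\in[\eta l,2\eta l]$. The outgoing direction $\omega$ has density at least $k_0$ on the cap of radius $\delta$ about $\omega^a$. Thus $e\cdot\omega$ has a density bounded below on $[-\delta/2,\delta/2]$, while the speed $r_1=r_0+O(\eta l)$ does not depend on $\omega$.

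Let the last collision occur at $\sigma_2\in[l-\eta l,l]$. The speed is then $|r_1\omega+(\sigma_2-\sigma_1)e|$. As a function of $e\cdot\omega$, it has derivative between $l/2$ and $2l$ and equals $r_0+O(\eta l)$ at zero. The new direction has density at least $k_0$ near $\omega^b$. So, just after $\sigma_2$, the law dominates a fixed multiple of the uniform distribution on
\[
\bigl\{\,\bigl||z|-r_0\bigr|\le\delta l/8\ ,\quad\bigl|z/|z|-\omega^b\bigr|\le\delta\,\bigr\}\ .
\]
The remaining flight is a translation by at most $\eta l$. We can therefore take for $\nu$ the uniform distribution on the same set with $\delta$ replaced by $\delta/2$.
\end{proof}

Lemma \ref{local} applies to $L_\beta$ in the variables $z=\exp(t-t')\,y$ and $\sigma=(\exp(t-t')-1)/\eps$, which remove the friction. For a weight $W$ we write $\|q\|_W=(|q|,W)$.

\begin{lem}\label{mixing}
{\rm(i)} For all $\eps>0$ and every constant $b>0$ there are $T_0\ge1$, $\delta\in(0,1)$ and a probability measure $\nu$, depending on $\eps$ and $b$, such that
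\begin{equation}\label{doeblin}
P^b_{0,T_0}(y,\cdot)\ge\delta\nu\qquad\hbox{for all }y\in B\ .
\end{equation}
Hence $L_b$ has a unique invariant probability measure $g_b$ on $B$, which is weakly continuous in $b$.

{\rm(ii)} Let $W=(1+s)^n$ with $n$ a positive integer. There are $C,\gamma>0$ such that, for small $\eps$, admissible $\beta$ and signed measures $q$ of total mass zero,
\begin{equation}\label{harris}
P^\beta_{t',t}W\le Ce^{-(t-t')}W+C\ ,\qquad\|qP^\beta_{t',t}\|_W\le Ce^{-\gamma(t-t')}\|q\|_W\ .
\end{equation}
\end{lem}

\begin{proof}
(i) A long flight without collisions brings all of $B$ as close as we wish to $e/\eps$. Then apply Lemma \ref{local} with $r_0=1/\eps$ and $l=\eta r_0$. Continuity follows from uniqueness and compactness.

(ii) For $\phi=W$, \eqref{ptf} gives $(\partial_t+L_\beta)\tilde\phi\le-\tilde\phi+C$, which proves the first inequality.

We claim that two particles starting in a fixed bounded set can be coupled within time $3$ with probability at least $c$. Let them first move independently. Formula \eqref{ptf} with $\phi=e^{pt}s$ shows that $\EE s(1)\ge c$, and we know that $\EE s(1)^2\le C$. By the Paley--Zygmund inequality, with probability at least $c$ both values $s(1)$ lie in a fixed interval $[3\eta,R]$.

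During $[1,2]$ we make the smaller one follow a straight segment to $R+3\eta$, and the larger one a segment to $3\eta$, each within distance $\eta$. To see that this has probability at least $c$, let $\eta\xi$ be the difference between $s$ and the segment, and put $\phi=e^{Dt}(1-\xi^2)^2$. For $|\xi|\le1$ and $D$ large,
\[
(\partial_t+A_\beta)\phi\ge e^{Dt}\bigl[c\xi^2-C(1-\xi^2)+D(1-\xi^2)^2\bigr]\ge0\ .
\]
By \eqref{ptf} and optional stopping, $|\xi|<1$ throughout $[1,2]$ with probability at least $e^{-D}-o(1)$.

Speeds are continuous in time. So, with probability at least $c$, the two speeds become equal before time $2$, at a value $r_0$ in a fixed compact subset of $(0,\infty)$. At the first such time we apply Lemma \ref{local} with $l=\eps$. Its constants are independent of $\eps$, and the claim follows.

We conclude as in \cite{HM}. Choose $T\ge3$ such that $P=P^\beta_{t,t+T}$ satisfies $PW\le W/4+C_1$. Let $c$ be the coupling probability for pairs with $W(y)+W(y')\le8C_1$, and let $W_1=1+cW/(2C_1)$. Treating these pairs and the remaining ones separately, we get
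\[
\|(\delta_y-\delta_{y'})P\|_{W_1}\le(1-c')\bigl(W_1(y)+W_1(y')\bigr)
\]
with a fixed $c'>0$. Thus every such $P$ contracts measures of mass zero in the same norm, which is equivalent to $\|\cdot\|_W$.
\end{proof}

Let $\bar g_b$ be the probability density on $\R^d$ proportional to $\exp(-db\kappa_1s/p)$. It is stationary for $A_b$.

\begin{lem}\label{expansion}
For $b\in[\beta_-,\beta_+]$, $W=(1+s)^n$ and small $\eps$,
\[
\|g_b-(1+\eps dx)\bar g_b\|_W\le C\eps^2\ .
\]
The same bound holds in $L^{q_0}(\R^d)$ for some $q_0>1$.
\end{lem}

\begin{proof}
With $\omega_0=db\kappa_1$, we have for any polynomial $R$
\[
\frac{L_b^*(\bar g_bR)}{\bar g_b}=\eps^{-2}b\,\cC R+\eps^{-1}(\omega_0r^\alpha xR-\partial_eR)+(d-\omega_0s)R+y\cdot\nabla R\ .
\]
Take $R=1+\eps dx+\eps^2R_2+\eps^3R_3$, where
\[
R_2=\frac{d\kappa_1}{\kappa_2}(dx^2-r^2)+c_2r^2\ ,\qquad(1-\cK)R_3=d\kappa_1\,x\,(R_2-dr^2)\ .
\]
The constant $c_2$ is chosen so that $\partial_eR_2=d(d+1)x$. The equation for $R_3$ has a homogeneous cubic solution, since its right side contains only harmonics of degrees $1$ and $3$.

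The terms of order $\eps^{-1}$, $1$ and $\eps$ cancel. Hence $q=L_b^*(\bar g_bR)$ has mass zero and is $O(\eps^2)$, both in $\|\cdot\|_W$ and in $L^\infty$. The mass of $\bar g_bR$ is $1+O(\eps^2)$. By \eqref{harris},
\[
(\bar g_b,R)\,g_b-\bar g_bR=\int_0^\infty qP^b_{0,t}\,dt\ ,
\]
and the first bound follows. Since $L_b^*1=d$, we also have $\|qP^b_{0,t}\|_\infty\le C\eps^2e^{dt}$. Interpolation with \eqref{harris} shows that the integral converges in $L^{q_0}$ if $d(q_0-1)<\gamma$.
\end{proof}

For admissible $\beta$ let $g^\beta_t=\lim_{t'\to-\infty}\delta_0P^\beta_{t',t}$, and let $u[\beta]=(g_0^\beta,r^2)$ be the energy at time $0$. The next lemma says that the feedback $\beta=\rho^{1-p}$ is a contraction.

\begin{lem}\label{response}
For small $\eps$ there is a constant $b_*=b_0+O(\eps^2)$ with $b_*=u[b_*]^{-(p-1)/2}$. For all admissible $\beta$,
\begin{equation}\label{contr}
\frac{p-1}2\left|\log\frac{u[\beta]}{u[b_*]}\right|\le\vartheta\,\sup_t\left|\log\frac{\beta(t)}{b_*}\right|\ ,\qquad\vartheta=1-\frac1{2p}\ .
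\end{equation}
\end{lem}

\begin{proof}
The forward equation of $A_\beta$ has the solution
\[
\bar g_t^\beta\propto\exp\Bigl(-\frac{d\,s}{p\,\bar s(t)}\Bigr)\ ,\qquad
\bar s(t)=\int_0^\infty\frac{p\,e^{-p\sigma}}{\kappa_1\beta(t-\sigma)}\,d\sigma\ ,
\]
as one checks on the Laplace transform in $s$. Its energy at time $0$ is $\bar u[\beta]=\mu\,(p\bar s(0)/d)^{2/p}$. For constant $b$, Lemma \ref{expansion} gives $u[b]=\bar u[b]+O(\eps^2)$, and $b\,\bar u[b]^{(p-1)/2}=(b/b_0)^{1/p}$. This yields $b_*$.

Write $b=b_*$ and $\Delta=\sup|\beta-b|$. Clearly $|\log(\bar u[\beta]/\bar u[b])|\le\frac2p\sup|\log(\beta/b)|$. Since $(p-1)/p<\vartheta$, it is enough to prove that
\begin{equation}\label{linear}
u[\beta]-u[b]=\bar u[\beta]-\bar u[b]+o(1)\Delta\ .
\end{equation}

Let $W=(1+s)^4$ and $\psi_t=g_t^\beta-g_b$. We first show that $\|\psi_t\|_W\le C\Delta$. By Duhamel's formula,
\begin{equation}\label{duhamel}
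\psi_t=\int_{-\infty}^t(\beta(t')-b)\,\eps^{-2}(\cC g_b)P^\beta_{t',t}\,dt'\ .
\end{equation}
By Lemma \ref{expansion}, $\eps^{-2}\cC g_b$ equals $-\eps^{-1}d\kappa_1r^\alpha x\bar g_b$ plus a measure of mass zero and bounded norm. The latter contributes $O(\Delta)$, by \eqref{harris}. For the former put
\[
q_t=r^\alpha x\,\bar g_b\exp\Bigl(-\kappa_1\eps^{-2}r^\alpha\int_{t'}^t\beta\Bigr)\ .
\]
Then $(\partial_t-L_\beta^*)q_t=\nabla\cdot[(\eps^{-1}e-y)q_t]=:R_t$, which has mass zero. Moreover
\[
\|q_t\|_W+\eps\|R_t\|_W\le\zeta(t-t')\ ,\qquad
\zeta(t)=C\int(1+s)^6r^\alpha e^{-cr^\alpha t/\eps^2}\bar g_b\,dy\ ,
\]
and $\int_0^\infty\zeta\le C\eps^2$. From $q_{t'}P^\beta_{t',t}=q_t-\int_{t'}^tR_\sigma P^\beta_{\sigma,t}\,d\sigma$ and \eqref{harris} we obtain
\[
\int_{-\infty}^t\|(r^\alpha x\bar g_b)P^\beta_{t',t}\|_W\,dt'\le C\eps\ .
\]
This proves that $\|\psi_t\|_W\le C\Delta$. The same bound is evident for $\bar\psi_t=\bar g_t^\beta-\bar g_b$.

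Next fix $\sigma_0>0$ and solve $(\partial_t+A_\beta)\phi=0$ for $t\le0$, with $\phi(0,s)=e^{-\sigma_0s}$. The solution is $\phi=\exp(-\tau(t)-\sigma(t)s)$, where
\[
\dot\sigma=p\sigma+\frac{p^2\sigma^2}{d\beta\kappa_1}\ ,\qquad\dot\tau=-\frac{p\sigma}{\beta\kappa_1}\ .
\]
Thus $\tau\ge0$ and $0\le\sigma(t)\le\sigma_0e^{pt}$, so the estimate after \eqref{ptf} holds with $n=4$ and $D=C(\sigma_0)e^{pt}$. We have
\[
\frac d{dt}(\psi_t,\tilde\phi)=\bigl(\psi_t,(\partial_t+L_\beta)\tilde\phi\bigr)+(\beta-b)\,\eps^{-2}(g_b,\cC\tilde\phi)\ .
\]
The first term is $o(1)\Delta e^{pt}$. By Lemma \ref{expansion}, the second equals, up to $O(\eps\Delta e^{pt})$,
\[
(\beta-b)\,(dx\,\bar g_b,\cC\phi_1)=-\frac{\beta-b}\beta\,p\,(\bar g_b,s\phi')=\bigl(\bar g_b,(A_\beta-A_b)\phi\bigr)=\frac d{dt}(\bar\psi_t,\phi)\ .
\]
Here we used $(\bar g_b,A_b\phi)=0$. Integrating over $t\le0$ gives $(\psi_0-\bar\psi_0,e^{-\sigma_0s})=o(1)\Delta$.

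By the Stone--Weierstrass theorem, for every $\eta>0$ the function $r^2=s^{2/p}$ is within $\eta W$ of a finite linear combination of such exponentials. Since $\|\psi_0-\bar\psi_0\|_W\le C\Delta$, \eqref{linear} follows.
\end{proof}

We now fix $E_0$ so that the preceding lemmas apply. From here on, constants may depend on $\eps$. Put
\[
g_*=g_{b_*}\ ,\qquad\rho_*^2=u[b_*]\ ,\qquad a=\frac{\beta(Y)}{b_*}-1\ .
\]
We denote by $\PP$ the law of the stationary process generated by $\cL$ with marginal $\Pi$, and by $\|\cdot\|_q$ the norm of $L^q(\PP)$. We shall use the Burkholder--Rosenthal inequality: for $q\ge2$ and a compensated jump martingale $M$ with predictable variance $\mathcal V$,
\begin{equation}\label{BR}
\EE|M|^q\le C_q\Bigl(\EE\,\mathcal V^{q/2}+\EE\sum|\hbox{jumps}|^q\Bigr)\ .
\end{equation}

\begin{lem}\label{conc}
For every $q\ge2$ and $N$ large, $\|a\|_q\le C/\sqrt N$.
\end{lem}

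\begin{proof}
Call an event typical if the probability of its complement decays faster than every power of $N$. We first show that $\{|a|\le\eta\}$ is typical for every $\eta>0$.

Fix integers $J$ and $T_1$, put $T=JT_1+1$, and let $\delta_1$ be the inverse of a large integer. By \eqref{good}, typically $\beta(t)=\beta(Y(t))$ stays in $[\beta_-,\beta_+]$ during $[-T,0]$. Because
\begin{equation}\label{betadot}
\dot\beta=(1-p)\,\beta\,\bigl(\eps^{-1}\av x\rho^{-2}-1\bigr)\ ,
\end{equation}
it then belongs to a fixed compact set of Lipschitz paths. Choose a finite $\delta_1$-net of this set and a grid of times of mesh $\delta_1$. Take $\tilde\beta$ in the net, grid times $t'<t$, and $\phi=x$ or $\phi=r^2$. With $h_\sigma=P^{\tilde\beta}_{\sigma,t}\phi$, Dynkin's formula reads
\begin{equation}\label{dynkin}
\av\phi_t-\av{h_{t'}}_{t'}=\eps^{-2}\int_{t'}^t(\beta-\tilde\beta)\av{\cC h_\sigma}_\sigma\,d\sigma+M\ .
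\end{equation}
The martingale $M$ has jumps $O(1/N)$, which occur with rate $O(N)$ as long as $\beta\le\beta_+$. By \eqref{BR}, typically $|M|\le\delta_1$ for all of the finitely many choices. We now pick $\tilde\beta$ closest to the realized path $\beta$ and compare $P^{\tilde\beta}$ with $P^\beta$ by Duhamel's formula. Thus, typically,
\begin{equation}\label{lln}
\bigl|\av\phi_t-\av{P^\beta_{t',t}\phi}_{t'}\bigr|\le C\delta_1\ ,
\end{equation}
with $C$ independent of $\delta_1$. The same martingale estimate, with Doob's inequality, shows that $\av\phi$ typically varies by at most $C\delta_1$ between consecutive grid times.

To see that $\beta$ is admissible, consider $\psi(t',y)=x\exp(-\kappa_1\eps^{-2}r^\alpha\int_{t'}^t\beta)$. On $B$ it satisfies $|(\partial_{t'}+L_\beta)\psi|\le2(1+\alpha)/\eps$. For $t-t'=\eps^{1+1/p}$, treating $r\le\eps^{1/p}$ and $r>\eps^{1/p}$ separately, we get
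\[
|P^\beta_{t',t}x|\le\eps^{1/p}+\eps^{-1}\exp(-\kappa_1\beta_-\eps^{-1/p})+2(1+\alpha)\eps^{1/p}\qquad\hbox{on }B\ .
\]
The bound persists for larger $t-t'$. By \eqref{betadot} and \eqref{lln}, $\eps|\dot\beta|\le\eps^{1/(2p)}$ on $[-T+1,0]$, provided $E_0$ and then $\delta_1$ are small enough.

For $t\in[-T+1+T_1,0]$, extend the restriction of $\beta$ to $[t-T_1,t]$ by constants. Then \eqref{lln} with $\phi=r^2$, together with \eqref{harris} and \eqref{contr}, gives
\[
\left|\log\frac{\beta(t)}{b_*}\right|\le\vartheta\sup_{[t-T_1,t]}\left|\log\frac\beta{b_*}\right|+C\delta_1+C'e^{-\gamma T_1}\ ,
\]
with $C'$ independent of $T$. We iterate this $J$ times, and choose $J$ and $T_1$ large and then $\delta_1$ small. It follows that $\{|a|\le\eta\}$ is typical. Since the moments of $\beta$ are bounded, $\|a\,1_{|a|>\eta}\|_q\le C_\eta/N$.

We now linearize. For bounded $\phi$ on $B$ let $X_\phi=\av\phi-(g_*,\phi)$ and $h_t=P^{b_*}_{0,t}\phi-(g_*,\phi)$. By \eqref{doeblin}, $\|h_t\|_\infty\le Ce^{-ct}\|\phi\|_\infty$. Formula \eqref{dynkin} with $\tilde\beta=b_*$ and $t'\to-\infty$ gives
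\begin{equation}\label{volterra}
X_\phi(0)=\eps^{-2}b_*\int_0^\infty a(-t)\bigl[(g_*,\cC h_t)+X_{\cC h_t}(-t)\bigr]\,dt+M\ ,
\end{equation}
and $\|M\|_q\le C\|\phi\|_\infty/\sqrt N$ by \eqref{BR}. Let $\xi=\sup_{|\phi|\le1}\|X_\phi\|_q$. By stationarity,
\[
\xi\le C\|a\|_q+C\eta\xi+C_\eta N^{-1/2}\ .
\]
For small $\eta$ this implies $\xi\le C\|a\|_q+C_\eta N^{-1/2}$.

Finally take $\phi=r^2$ and set $\mathcal R(t)=\eps^{-2}b_*(g_*,\cC h_t)$. If $a_1$ is smooth and compactly supported, then $b_*(1+\sigma a_1)$ is admissible for small $\sigma$. By \eqref{duhamel}, the derivative of $u[b_*(1+\sigma a_1)]$ at $\sigma=0$ is $\int_0^\infty a_1(-t)\mathcal R(t)\,dt$. Hence \eqref{contr} implies
\[
\frac{p-1}{2\rho_*^2}\int_0^\infty|\mathcal R(t)|\,dt\le\vartheta\ .
\]
On $\{|a|\le\eta\}$ we have $|a|\le(1+C\eta)\frac{p-1}{2\rho_*^2}|X_{r^2}|$. Therefore \eqref{volterra} yields
\[
\|a\|_q\le(\vartheta+C\eta)\|a\|_q+C_\eta N^{-1/2}\ ,
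\]
and it remains to choose $\eta$ small.
\end{proof}

The process generated by $\cL$ differs from $N$ independent particles only in its collision rates. By Lemma \ref{conc}, the relative entropy between the two is of order one per unit time. To bound the relative entropy of the invariant measures, we count each particle only from the last time at which it forgot its past. Such times are provided by Nummelin's splitting \cite{Num}.

\begin{lem}\label{entropy}
$H(\widehat\Pi\,|\,g_*^{\otimes N})\le C$.
\end{lem}

\begin{proof}
Use \eqref{doeblin} to write $P=P^{b_*}_{0,T_0}=\delta\nu+P'$. Iterating $g_*=\delta\nu+g_*P'$ gives
\[
g_*=\sum_{n\ge1}q_n\ ,\qquad q_n=\delta\,\nu P'^{\,n-1}\ .
\]
Divide the past into blocks $I_n=[-nT_0,-(n-1)T_0]$. Suppose that particle $i$ goes from $y$ to $y'$ during $I_n$. Independently for all $i$ and $n$, we declare it {\bf renewed} in $I_n$ with probability $\delta\,[d\nu/dP(y,\cdot)](y')$. A particle that moves with $L_{b_*}$ is renewed with probability $\delta$ whatever its past, and then ends the block with law $\nu$. Let $T_i$ be the smallest $n$ such that particle $i$ is renewed in $I_n$.

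We first show that, under $\PP$,
\begin{equation}\label{tail}
\sum_{n\ge1}\sqrt n\;\PP(T_i\ge n)^{1/4}\le C\ .
\end{equation}
Consider a block that starts in $G$, and truncate $\beta(Y)$ to $[\beta_-,\beta_+]$. By \eqref{good}, this changes probabilities by at most $(1+T_0)2^{-\lambda}$. If we also give particle $i$ the coefficient $b_*$, it is renewed with probability $\delta$. The relative entropy of this second law with respect to the truncated one is at most $C$, since they differ only in one bounded rate, by a bounded factor. Under the truncated law, renewal therefore has probability at least $\exp(-(C+\log2)/\delta)$. So, starting from $G$, the true process renews particle $i$ with probability at least some $\delta'>0$. Consequently
\[
\PP(T_i>n)\le(1-\delta')^n+n2^{-\lambda}\ .
\]
For very large $n$ we need a second bound. Put $A=(2\Lambda)^\lambda$. By \eqref{drift}, over one block,
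\begin{align*}
\EE_Y\bigl[(U+A)\,1_{i\ \rm not\ renewed}\bigr]
&\le\bigl(1-\tfrac12N^{-p}\bigr)U(Y)+T_0\Lambda^\lambda+A\bigl(1-\delta'1_G(Y)\bigr)\\
&\le\bigl(1-\tfrac14N^{-p}\bigr)(U(Y)+A)\ ,
\end{align*}
where we used that $U\ge2^\lambda A$ outside $G$. Hence $\PP(T_i>n)\le2(1-N^{-p}/4)^n$. Using the first bound for $n\le N^{2p}$ and the second for $n>N^{2p}$ proves \eqref{tail}.

Let $\mathcal N_i$ count the collisions of particle $i$, and set
\[
\ell_{i,n}=\int_{I_n}\log(1+a)\,d\mathcal N_i-\eps^{-2}b_*\int_{I_n}a\,|y_i|^\alpha dt\ ,\qquad
\Sigma=\sum_{i=1}^N\sum_{n=1}^{T_i}\ell_{i,n}\ .
\]
Fix integers $n_1,\dots,n_N$. By Girsanov's theorem for point processes, multiplying $\PP$ by the factor $\exp(-\sum_i\sum_{n\le n_i}\ell_{i,n})$ gives the law of the following process. Particle $i$ collides with coefficient $\beta(Y)$ until time $-n_iT_0$, and with coefficient $b_*$ afterwards. The process is killed if $Y$ reaches $0$.

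After time $-n_iT_0$, particle $i$ is driven only by its own randomness. Whatever its velocity at that time, the law of $y_i(0)$ restricted to $\{T_i=n_i\}$ is $q_{n_i}$, if we ignore the killing. We integrate out the particles in order of increasing $n_i$. The law of $Y(0)$ restricted to $\{T_i=n_i\hbox{ for all }i\}$ is then at most $q_{n_1}\otimes\dots\otimes q_{n_N}$. Summing over $n_1,\dots,n_N$ we find, for bounded $\Phi$,
\[
\EE\,e^{\Phi(Y(0))-\Sigma}\le\int e^\Phi\,dg_*^{\otimes N}\ .
\]
Let $\chi=(d\widehat\Pi/d\Pi)(Y(0))$. Jensen's inequality for the probability measure $\chi\PP$ gives
\[
\int\Phi\,d\widehat\Pi-\log\int e^\Phi\,dg_*^{\otimes N}\le\EE\bigl[\chi(\log\chi+\Sigma)\bigr]\ .
\]
The supremum of the left side over $\Phi$ is the relative entropy. Therefore
\begin{equation}\label{key}
H(\widehat\Pi\,|\,g_*^{\otimes N})\le\|\chi-1\|_2^2+\|\chi-1\|_2\,\|\Sigma\|_2+\EE\,\Sigma\ .
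\end{equation}

We estimate the right side. Since $\chi$ is proportional to $(1+a)^{1/(p-1)}$, Lemma \ref{conc} gives $\|\chi-1\|_2\le C/\sqrt N$. The variable $\ell_{i,n}$ is the compensated integral of $\log(1+a)$ plus
\[
\eps^{-2}b_*\int_{I_n}|y_i|^\alpha\bigl[(1+a)\log(1+a)-a\bigr]dt\ ,
\]
which lies between $0$ and $C\int_{I_n}a^2$. Because $\beta\ge\eps^{p-1}$, we have $|\log(1+a)|\le C|a|$. Lemma \ref{conc} and \eqref{BR} thus give
\[
0\le\EE\,\ell_{i,n}\le C/N\ ,\qquad\|\ell_{i,n}\|_4\le C/\sqrt N\ .
\]
With \eqref{tail} we get $\|\Sigma\|_2\le\sum_{i,n}\PP(T_i\ge n)^{1/4}\|\ell_{i,n}\|_4\le C\sqrt N$. So the first two terms of \eqref{key} are bounded.

For the last term, let $\pi_{i,n}$ be the conditional probability of $\{T_i\ge n\}$ given the history $\mathcal F_n$ up to the end of $I_n$. Then $\EE\,\Sigma=\sum_{i,n}\EE[\pi_{i,n}\ell_{i,n}]$. If particle $i$ moved with $L_{b_*}$ after $I_n$, this probability would be the constant $\pi_n=(1-\delta)^{n-1}$. The squared Hellinger distance is bounded by the relative entropy, so
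\[
\bigl(\sqrt{\pi_{i,n}}-\sqrt{\pi_n}\bigr)^2\le\EE\Bigl[\sum_{m<n}\ell_{i,m}\,\Big|\,\mathcal F_n\Bigr]\ ,\qquad
\|\sqrt{\pi_{i,n}}-\sqrt{\pi_n}\|_2\le C\sqrt{n/N}\ .
\]
Also $\|\sqrt{\pi_{i,n}}\|_4\le\PP(T_i\ge n)^{1/4}$. By H\"older's inequality,
\[
\EE[\pi_{i,n}\ell_{i,n}]\le\pi_n\,\EE\,\ell_{i,n}+\frac{C\sqrt n}N\Bigl(\PP(T_i\ge n)^{1/4}+\sqrt{\pi_n}\Bigr)\ .
\]
Summing over $i$ and $n$ and using \eqref{tail}, we obtain $\EE\,\Sigma\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_E(v)=\rho_*^d\,g_*(\rho_*v)$. It has unit energy. Since $b_*=\rho_*^{1-p}$, it is invariant for the generator $(E-\eps^2\rho_*v)\cdot\nabla+\cC$. Testing with $|v|^2$ gives $E\cdot\hat\jmath=\eps^2\rho_*$, so $f_E$ is a steady state of \eqref{BE}.

The map $Y\mapsto Y/\rho$ sends $\widehat\Pi$ to $F_{N,E}$ and $g_*^{\otimes N}$ to $\hat f_E^N$. Relative entropy does not increase under a map, so \eqref{bound} follows from Lemma \ref{entropy}.

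Relative entropy with respect to a product measure is superadditive. The $k$ particle marginal of $\widehat\Pi$ therefore has relative entropy at most $2Ck/N$ with respect to $g_*^{\otimes k}$. By Pinsker's inequality, the law of $(y_1,\dots,y_k)/\rho_*$ is within $C\sqrt{k/N}$ of $f_E^{\otimes k}$ in total variation. Finally $v_i-y_i/\rho_*=(1-\rho/\rho_*)v_i$. Under $\widehat\Pi$, the mean of $\sum_{i\le k}|v_i|^2$ is $k$, and that of $(1-\rho/\rho_*)^2$ is at most $C/N$ by Lemma \ref{conc}. The Schwarz inequality now gives \eqref{rate}.
\end{proof}

\section{Extension and Remarks.}

We begin with entropic chaoticity. Let $S_{N,E}=\int F_{N,E}\log F_{N,E}$, where the density and the integral are taken with respect to the surface measure of $\cS_N$.

\begin{cor}\label{entchaos}
For $0<|E|\le E_0$ the steady states are entropically chaotic:
\[
\lim_{N\to\infty}\frac{S_{N,E}}N=\int f_E\log f_E\,dv\ .
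\]
\end{cor}

\begin{proof}
The argument is modeled on the one for $\hat f^N$ in \cite{CT}. Let $\cM$ be the centered isotropic Gaussian density of unit energy, and let $\sigma_N$ be the uniform probability measure on $\cS_N$, which is the projection of $\cM^{\otimes N}$. Both $N^{-1}\log|\cS_N|$ and $-\int f_E\log\cM$ equal $\frac d2(1+\log(2\pi/d))$ in the limit. It is therefore enough to show that $N^{-1}H(F_{N,E}|\sigma_N)\to H(f_E|\cM)$.

Let $\Pi'$ be the law of $Y/\rho_*$ under $\widehat\Pi$, and let $\phi=\log(f_E/\cM)$. Then
\[
H(F_{N,E}|\sigma_N)\le H(\Pi'|\cM^{\otimes N})=H(\Pi'|f_E^{\otimes N})+\int\sum_i\phi(y_i)\,d\Pi'\ .
\]
The density $f_E$ has compact support and lies in $L^{q_0}$, by Lemma \ref{expansion}. Hence $\int e^{t\phi}f_E<\infty$ for small $|t|$. By the entropy inequality and Lemma \ref{entropy}, the last integral is at most $t^{-1}(C+N\log\int e^{t\phi}f_E)$. Choosing $t=N^{-1/2}$ gives
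\[
H(F_{N,E}|\sigma_N)\le NH(f_E|\cM)+C\sqrt N\ .
\]

For the converse, which is the lower semicontinuity property of \cite{CCLRV}, let $V$ have law $F_{N,E}$. Let $R$ be independent of $V$ and distributed as $\rho$ under $\cM^{\otimes N}$. The relative entropy of $RV$ with respect to $\cM^{\otimes N}$ is $H(F_{N,E}|\sigma_N)$. By superadditivity, it is at least $N$ times that of $Rv_1$ with respect to $\cM$. The law of $Rv_1$ converges weakly to $f_E$, and relative entropy is weakly lower semicontinuous.
\end{proof}

The first order correction in $E$ was derived in \cite{BLoss} under assumptions on the small field limit. For the large $N$ limit of the steady state, these assumptions can now be dropped.

\begin{cor}
As $E\to0$, with $f$ given by \eqref{f},
\[
f_E(v)=\Bigl(1+\frac{p\,\mu^{p/2}}{\kappa_1}\,E\cdot v\Bigr)f(v)+O(|E|^2)\quad\hbox{in }L^1\ ,\qquad
\int vf_E\,dv=\frac{p\,\mu^{p/2}}{d\kappa_1}\,E+O(|E|^3)\ ,
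\]
and
\[
\lim_{E\to0}\lim_{N\to\infty}\frac{S_{N,E}}N=\int f\log f\,dv\ .
\]
\end{cor}

\begin{proof}
We have $b_*=b_0+O(\eps^2)$ and $\rho_*=\rho_0+O(\eps^2)$, and $\rho_0^d\,\bar g_{b_0}(\rho_0v)=f(v)$. So the expansion of $f_E$ is Lemma \ref{expansion}. The current is parallel to $E$ by symmetry, hence equal to $\rho_*E$. Convergence in $L^{q_0}$ and in weighted $L^1$ implies convergence of the entropy.
\end{proof}

The bound \eqref{bound} has a simple counterpart at zero field. By \cite[Lemma 2.1]{BLoss}, $F_N$ is the projection of $\chi f^{\otimes N}$, with $\chi$ proportional to $1/\rho$. The negative moments of $\rho$ are bounded \cite[Lemma 2.3]{BLoss}, so the variance of $\chi$ is $O(1/N)$. Hence $H(F_N|\hat f^N)=O(1/N)$, and the proof of \eqref{rate} applies to $F_N$ as well.

Our last result shows that a restriction on the field is needed in general. It also shows that uniqueness of the steady state of \eqref{BE}, which is mentioned in \cite{BLoss} for all $E\ne0$, requires a restriction on $\alpha$.

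\begin{thm}\label{fail}
Fix $d$ and $K$, and let $\alpha$ be sufficiently large.

{\rm(i)} For all $|E|$ in some open interval, \eqref{BE} has at least three steady states.

{\rm(ii)} There are $c>0$, fields $E_N=|E_N|e$ with $c\le|E_N|\le1/c$, and steady states $F_{N,E_N}$ under which ${\rm Cov}(e\cdot v_1,e\cdot v_2)\ge c$ for all large $N$. No subsequence of $F_{N,E_N}$ is chaotic.
\end{thm}

\begin{proof}
Set $\eps=1$ in $L_b$, so that $g_b$ lives on the unit ball, and let $u_b=(g_b,r^2)$. Testing stationarity with radial functions gives $(g_b,x\psi(r))=(g_b,r^2\psi(r))$. Testing with $x$ then gives
\begin{equation}\label{balance}
1-u_b=b\kappa_1(g_b,r^p)\ .
\end{equation}
The dilation of $g_b$ to unit energy is a steady state of \eqref{BE}. Its current is $\sqrt{u_b}\,e$ and its field strength is
\[
\cE(b)=b^{-1}u_b^{-(p-1)/2}\ .
\]
The function $\cE$ is continuous and $\cE(b)\ge1/b$. After rescaling $y$, Lemma \ref{expansion} shows that $u_b\ge cb^{-2/p}$ for large $b$. Hence $\cE(b)\to0$ as $b\to\infty$.

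We claim that $\cE(b_1)<\cE(b_2)$ for $b_1=1/\alpha$ and $b_2=2^\alpha$. By \eqref{balance}, $u_{b_1}\ge1-2/\alpha$, so $\cE(b_1)\le3\alpha$ for large $\alpha$.

For $b_2$, \eqref{balance} gives $(g_{b_2},r^p)\le2^{-\alpha}/\kappa_1$. Thus, for every $\eta>0$, $g_{b_2}(r>\frac12+\eta)\to0$ as $\alpha\to\infty$. Since $r^\alpha\le2^{-\alpha}+4r^p$, the mean collision rate is at most $C_0=1+4/\kappa_1$. With probability at least $1/2$, the stationary particle therefore has no collision during $[0,t_0]$, where $t_0=1/(2C_0)$. It then moves along a segment. If both endpoints lie in $\{r\le\frac12+\eta\}$, the segment has length at least $(1-e^{-t_0})(\frac12-\eta)$. By strict convexity of $r^2$, at time $t_0/2$ we have $r^2\le(\frac12+\eta)^2-c_0$, with $c_0>0$ depending only on $\kappa_1$. By stationarity,
\[
\limsup_{\alpha\to\infty}u_{b_2}\le\frac14-\frac{c_0}2\ .
\]
Hence $\cE(b_2)\ge(4u_{b_2})^{-\alpha/2}$ grows exponentially in $\alpha$, and the claim follows.

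Each value in $(\cE(b_1),\cE(b_2))$ is taken by $\cE$ in each of $(0,b_1)$, $(b_1,b_2)$ and $(b_2,\infty)$. The three steady states have different currents. This proves (i).

For (ii), let $J=e\cdot\bar v$ and put $\Theta(E,F)=|E|\max(\EE_FJ,0)^{p-1}$. Consider a sequence of steady states with $N\to\infty$, $|E_N|\to\eps_\infty>0$, $\EE J\to J_\infty$ and ${\rm Var}\,J\to0$. We show that
\begin{equation}\label{limit}
(|E_N|,\Theta)\to(\cE(b),1/b)\qquad\hbox{for some }b>0\ .
\end{equation}
Let $g$ be a limit point of the one particle marginals. Then $(g,r^2)\le1$ and $(g,x)=J_\infty$. Stationarity and ${\rm Var}\,J\to0$ give
\[
\bigl(g,\ \eps_\infty(e-J_\infty v)\cdot\nabla\phi+\cC\phi\bigr)=0\qquad\hbox{for }\phi\in C_c^1\ .
\]
Radial $\phi$ give $(g,x\psi(r))=J_\infty(g,r^2\psi(r))$, and in particular $J_\infty=J_\infty(g,r^2)$. Taking $\phi$ equal to $x$ times a radial cutoff, and removing the cutoff, gives
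\[
\eps_\infty(1-J_\infty^2)=\kappa_1J_\infty(g,r^p)\ ,
\]
where the right side is zero if $J_\infty=0$. These identities exclude $J_\infty\le0$. So $(g,r^2)=1$, and the radial identity shows that $g$ is supported in $\{r\le1/J_\infty\}$. By Echeverr\'\i a's theorem \cite[Theorem 4.9.17]{EK}, a probability measure that annihilates the generator is invariant. Hence the law of $J_\infty v$ is $g_b$ with $1/b=\eps_\infty J_\infty^{p-1}$, and $u_b=J_\infty^2$. This proves \eqref{limit}.

Choose $0<\eps_-<1/b_2$ and $\eps_+>\sup_{b\ge b_1}\cE(b)$. Suppose that, along a subsequence of $N$, ${\rm Var}\,J\to0$ uniformly over all steady states with $|E|\in[\eps_-,\eps_+]$. By \eqref{limit}, for large $N$ we have $\Theta<1/b_2$ at $|E|=\eps_-$ and $\Theta>1/b_1$ at $|E|=\eps_+$.

For fixed $N$, the pairs $(|E|,F_{N,E})$ with $|E|$ in a closed interval form a compact set with nonempty convex fibers. This set is therefore connected, and $\Theta$ is continuous on it. So $\Theta=1/b_2$ at some field strength $\eps_N'$, and then $\Theta=1/b_1$ at some $\eps_N''\in[\eps_N',\eps_+]$. By \eqref{limit}, $\eps_N'\to\cE(b_2)$ and $\eps_N''\to\cE(b_1)$. This contradicts $\cE(b_1)<\cE(b_2)$.

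Hence there are steady states with $|E_N|\in[\eps_-,\eps_+]$ and $\liminf{\rm Var}\,J>0$. By symmetry, ${\rm Var}\,J={\rm Cov}(e\cdot v_1,e\cdot v_2)+O(1/N)$. Since $\EE|v_1|^2|v_2|^2\le2$, this covariance would tend to zero along any chaotic subsequence.
\end{proof}

Three questions remain open here. The constants $C_E$ and $N_E$ that we obtain are not uniform as $E\to0$, so we have not exchanged the limits $N\to\infty$ and $E\to0$. Theorem \ref{fail} concerns a sequence of fields, and does not exhibit a single field at which chaoticity fails. Finally, our results do not decide what happens for hard spheres at intermediate fields.

\end{document}
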